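# Pseudofinite dimension and forking: exact criteria and elimination of hyperimaginaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Macpherson and Steinhorn proved that two chain conditions on pseudofinite dimension, (A) and (SA), imply simplicity and supersimplicity respectively. They identified forking with a drop in dimension under (SA) together with definability of dimension. We show that (A) alone suffices to characterise forking by dimension. We also find strictly weaker conditions that are necessary and sufficient for simplicity, or supersimplicity, together with this characterisation. These conditions imply lowness and a fractional Helly theorem with linear bounds. When dimension is definable, a weakening of (A) implies elimination of hyperimaginaries.

## 1. Introduction

### Setting

Let $L$ be countable. Let $M$ be an infinite ultraproduct of finite $L$-structures $M_i$ over a countably incomplete ultrafilter, and put $T=\mathrm{Th}(M)$. As in [GMS], the language $L^+$ adds a sort for the reals and, for each $L$-formula $\varphi(x,y)$, the function $b\mapsto|\varphi(M_i,b)|$.

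We work in a monster model $\mathfrak M$ of the $L^+$-theory of the ultraproduct. Unless another language is named, definability, types, conjugates, automorphisms and forking refer to $L$. We identify formulas with the sets they define, and write $\downarrow$ for forking independence.

The *pseudofinite dimension* $\delta(X)$ is $\log|X|$ modulo the convex hull of $\mathbb Z$. Thus $\delta(X)\le\delta(Y)$ means that $|X|\le n|Y|$ for some $n\in\mathbb N$. The dimension $\delta(a/C)$ is the infimum of the dimensions of the members of $\mathrm{tp}(a/C)$. The following conditions come from [GMS], where (DC) is called $(\mathrm{DC}_L)$.

- **(A)** For no $\varphi$ is there an infinite decreasing sequence of finite conjunctions of instances of $\varphi$ with strictly decreasing dimensions.
- **(SA)** There is no infinite decreasing sequence of definable sets with strictly decreasing dimensions.
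- **(DC)** For all $\varphi,\psi$, the relation $\delta(\varphi(x,b))\le\delta(\psi(x,c))$ between $b$ and $c$ is $\emptyset$-definable in $L$.

By $\aleph_1$-saturation, each holds in the ultraproduct if and only if it holds in $\mathfrak M$.

### Previous results

The main theorems of García, Macpherson and Steinhorn [GMS, 3.2.2, 3.2.9, 3.2.5] are:

1. (A) implies that $T$ is simple and low.
2. (SA) implies that $T$ is supersimple.
3. Under (SA) and (DC), $a\downarrow_C B$ if and only if $\delta(a/BC)=\delta(a/C)$.

They give the forward implication in 3 under (A) and (DC), and a version of 3 for formulas [GMS, 3.2.7]. They show that the equivalence in 3 fails under (A) and (DC), and also under (SA) alone [GMS, 4.1.5]. They ask for a local version of 3 (Question 3.2.8) and for a condition equivalent to supersimplicity (Problem 4.1.2).

Van Abel [VA] showed that the converses of 1 and 2 fail strongly. Some stable pseudofinite theory has no ultraproduct satisfying (A), and some superstable one has none satisfying (SA). Anscombe, Macpherson, Steinhorn and Wolf [AMSW] proved an analogue of 2, with local variants, for structures carrying a definable generalised measure. Chernikov and Jiang [CJ] proved the fractional Helly property, which implies lowness, for MS-measurable structures. These have finite rank and definable dimension and measure.

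Hyperimaginaries are eliminated in stable theories [PP] and in supersimple theories [BPW]. To my knowledge the problem is open for low simple theories.

### New results

Throughout, $\varepsilon$ is a positive rational. Say that $X$ is *$\varepsilon$-wide in $D$* if $D\ne\emptyset$ and $|X\cap D|\ge\varepsilon|D|$. It is *wide in $D$* if this holds for some $\varepsilon$, that is, if $D\neq\emptyset$ and $\delta(X\cap D)=\delta(D)$.

A *counting model* is a countable $L^+$-elementary substructure $N$ of $\mathfrak M$. As a set of $L$-parameters, $N$ means its home sort. Call $X$ *thin over $N$* if
$$\delta(X\cap D)<\delta(D)\quad\text{for every nonempty $N$-definable }D.$$
Our form of "forking is a drop in dimension" is the following.

- **(F)** A definable set forks over a counting model if and only if it is thin over it.

For sets $X_0,X_1,\dots$ and finite $I$, write $X_I=\bigcap_{i\in I}X_i$, where $X_\emptyset$ is the whole space. A consistent sequence $(X_n)_{n<\omega}$ is *thinning* if no $X_n$ is wide in any $X_I$ with $I\subseteq\{0,\dots,n-1\}$. We use the following hypotheses, with $\kappa\in\{\omega,\omega_1\}$.

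- **(WA$_\varphi$)** There is no thinning sequence of instances of $\varphi$. *Weak attainability*, **(WA)**, means (WA$_\varphi$) for all $\varphi$.
- **(LC$_\kappa$)** For every increasing chain $(N_\alpha)_{\alpha<\kappa}$ of counting models, and every type $p$ in finitely many variables over its union, there is $\alpha$ such that no member of $p$ is thin over $N_\alpha$.

**Theorem 1.**

(a) (LC$_{\omega_1}$) holds if and only if $T$ is simple and (F) holds.

(b) (LC$_\omega$) holds if and only if $T$ is supersimple and (F) holds.

(c) (A) ⇒ (WA) ⇒ (LC$_{\omega_1}$), and (SA) ⇒ (LC$_\omega$). If $T$ is stable, then (WA) holds.

So (A) gives (F) with neither (SA) nor (DC). The new conditions cover every stable, respectively superstable, ultraproduct, so by [VA] they apply to strictly more theories than (A) and (SA). Part (b) solves Problem 4.1.2 for all structures satisfying (WA).

The weaker hypothesis also gives stronger conclusions, including a description of forking over arbitrary sets.

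**Theorem 2.** *Assume* (LC$_{\omega_1}$).

(a) $T$ is low.

(b) A definable set $X$ does not fork over a set $C$ if and only if there are $\varepsilon$ and definable sets $D_1,\dots,D_m$ such that every $C$-conjugate of $X$ is $\varepsilon$-wide in some $D_j$.

(c) For every $\varphi(x,y)$ there are $h,K$ such that, for almost all $i$ and every probability measure $\nu$ on $M_i^{|y|}$,
$$\nu^{h}\Big\{(b_1,\dots,b_h):\ \exists x\bigwedge_{j}\varphi(x,b_j)\Big\}\ \le\ K\max_a\ \nu\{b:\varphi(a,b)\}.$$
In particular, $T$ has the fractional Helly property.

The next theorem is a local version, as requested in Question 3.2.8. It assumes nothing about other formulas.

**Theorem 3.** *Assume* (WA$_\varphi$). *Then $\varphi(x,b)$ divides over a counting model $N$ if and only if $\delta(\varphi(x,b)\wedge\chi)<\delta(\chi)$ for every consistent finite conjunction $\chi$, possibly empty, of instances of $\varphi$ over $N$.*

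With (DC) we get an exact theorem for types over arbitrary sets.

**Theorem 4.** *Assume* (DC). *Then* (WA) *holds if and only if $T$ is simple and, for all $a,B,C$,*
$$a\downarrow_C B\iff\text{every }X\in\mathrm{tp}(a/BC)\text{ is wide in some }D\in\mathrm{tp}(a/C).\tag{$*$}$$

The right side of $(*)$ always implies $\delta(a/BC)=\delta(a/C)$. Under (SA) the converse holds, by taking $D$ of least dimension. So Theorem 4 contains result 3 above. It also applies to theories that are not supersimple, such as those of [GMS, 4.1.5, 4.4.1].

Finally, two structure theorems for supersimple theories, [BPW] and [W, 5.5.4], hold without (SA).

**Theorem 5.** *Assume* (DC).

(a) Under (WA), $T$ eliminates hyperimaginaries.

(b) Under (A), every type-definable subgroup of a definable group is an intersection of definable subgroups.

## 2. Preliminaries

A *dividing chain* is a consistent sequence of formulas $\varphi_\alpha(x,b_\alpha)$, each dividing over $b_{<\alpha}$. A simple theory is *low* if, for each $\varphi$, the dividing chains of instances of $\varphi$ have bounded finite length. We use the calculus of independence in simple theories, also over hyperimaginaries [W, HKP], and the following standard facts.

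**(S1)** $T$ is simple if and only if it has no dividing chain of length $\omega_1$. It is supersimple if and only if it has none of length $\omega$.

**(S2)** (Kim's lemma.) If $T$ is simple and $(b_i)$ is a Morley sequence over $C$, then $\varphi(x,b_0)$ forks over $C$ if and only if $\{\varphi(x,b_i)\}_i$ is inconsistent.

**(S3)** (Independence theorem.) Let $T$ be simple, and let $E$ be a model or the bounded closure of a hyperimaginary. Suppose $B_1\downarrow_E B_2$, $a_1\equiv_E a_2$, and $a_j\downarrow_E B_j$ for $j=1,2$. Then some $a\downarrow_E B_1B_2$ satisfies $a\equiv_{EB_j}a_j$ for both $j$.

**(S4)** (Buechler [B], Shami [S].) In a low simple theory, Lascar strong types are strong types. Thus, if $A=\mathrm{acl}^{eq}(A)$, every automorphism fixing $A$ pointwise fixes $\mathrm{bdd}(A)$ pointwise.

**(S5)** If $\theta(u,v)$ is stable, there is $n$ such that, for every infinite indiscernible sequence $(d_j)$ and every $v$, the formula $\theta(d_j,v)$ either holds for fewer than $n$ indices or fails for fewer than $n$.

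Fix Skolem expansions of the $L^+$-structures on the $M_i$ to a common countable language $L^*$. We may take $\mathfrak M$ to be a monster model of the resulting $L^*$-theory. Being thinning is expressed by $L^+$-formulas that hold of all increasing subtuples. So, by Ramsey's theorem and compactness, a failure of (WA$_\varphi$) has an $L^*$-indiscernible witness.

The next lemma and part (a) of Lemma 7 are known in substance; see [GMS, 2.2.10, 3.2.3] and [G].

**Lemma 6.** *If $X_0,X_1,\dots$ are all $\varepsilon$-wide in $D$, then for every $k$ there is $I$ of size $k$ with $X_I$ wide in $D$.*

*Proof.* Let $\mu(Y)$ be the standard part of $|Y\cap D|/|D|$. Apply Jensen's inequality to $\frac1n\sum_{i<n}1_{X_i}$. It shows that the average of $\mu(X_{i_1}\cap\dots\cap X_{i_k})$ over all $i_1,\dots,i_k<n$ is at least $\varepsilon^k$. Tuples with a repeated index contribute at most $k^2/n$. Take $n>k^2/\varepsilon^k$. ∎

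**Lemma 7.**

(a) *Let $X$ divide over $C$, where $C$ may contain imaginaries. For any countable family $\mathcal D$ of definable sets, some $C$-conjugate of $X$ is wide in no member of $\mathcal D$.*

(b) *Let $(\varphi_\alpha(x,b_\alpha))_{\alpha<\kappa}$ be a dividing chain, with $\kappa\le\omega_1$. There are a sequence $(b'_\alpha)\equiv(b_\alpha)$ and an increasing chain of counting models $N_\alpha\supseteq b'_{<\alpha}$ such that $\varphi_\alpha(x,b'_\alpha)$ is thin over $N_\alpha$.*

*Proof.* (a) For some $k$ there is a $k$-inconsistent sequence of $C$-conjugates of $X$ of length $\omega_1$. By Lemma 6, for each of the countably many pairs $(D,\varepsilon)$, only finitely many terms are $\varepsilon$-wide in $D$.

(b) At stage $\alpha$, choose $N_\alpha$ containing $b'_{<\alpha}$ and all earlier models. Choose $b''$ with $b'_{<\alpha}b''\equiv b_{<\alpha}b_\alpha$. Apply (a) to $\varphi_\alpha(x,b'')$ over $b'_{<\alpha}$, with $\mathcal D$ the family of $N_\alpha$-definable sets. ∎

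**Lemma 8.** *Let $T$ be simple and let $(b_i)_{i<\omega+\omega}$ be $L^*$-indiscernible. The Skolem hull $N$ of $b_{<\omega}$ is a counting model. Over $N$, the tail $(b_{\omega+i})_{i<\omega}$ is an $L^*$-indiscernible Morley sequence.*

*Proof.* Only independence needs checking. Every formula in $\mathrm{tp}(b_{\omega+i}/Nb_{>\omega+i})$ is satisfied by $b_n$ for large finite $n$. So this type is finitely satisfiable in $N$ and does not fork over $N$. In a simple theory, independence of a sequence does not depend on its order. ∎

## 3. Proof of Theorem 1

**The conditions are necessary.** Suppose $T$ is simple and (F) holds. By local character, a type over the union of an $\omega_1$-chain does not fork over some $N_\alpha$. By (F), none of its members is thin over $N_\alpha$. If $T$ is supersimple, the same argument applies to $\omega$-chains.

**They imply simplicity and supersimplicity.** Given a dividing chain of length $\kappa$, apply Lemma 7(b). Any type over $\bigcup N_\alpha$ containing all the $\varphi_\alpha(x,b'_\alpha)$ violates (LC$_\kappa$). Now use (S1).

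**They imply (F).** First, (LC$_\omega$) implies (LC$_{\omega_1}$). Indeed, if $p$ and $(N_\alpha)$ violate the latter, choose $\alpha_0<\alpha_1<\cdots$ so that $p|N_{\alpha_{n+1}}$ has a member thin over $N_{\alpha_n}$. This violates the former.

So assume (LC$_{\omega_1}$), and hence that $T$ is simple. Fix a counting model $N$ and a formula $\varphi(x,b)$.

Suppose $\varphi(x,b)$ is $\varepsilon$-wide in an $N$-definable set $D$. Take an $L^+$-coheir sequence $(b_i)$ over $N$ starting with $b$. Each $\varphi(x,b_i)$ is $\varepsilon$-wide in $D$. By Lemma 6 and indiscernibility, these formulas are jointly consistent. The sequence is a Morley sequence over $N$ in $L$, so $\varphi(x,b)$ does not fork over $N$, by (S2).

Conversely, suppose $\varphi(x,b)$ is thin over $N$ but does not fork over $N$. For $\alpha<\omega_1$, recursively choose:

- a counting model $N_\alpha$ containing $N$, $b_{<\alpha}$ and all earlier models;
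- a tuple $b_\alpha$ realising an heir over $N_\alpha$ of $\mathrm{tp}_{L^+}(b/N)$.

Thus $\mathrm{tp}_{L^+}(N_\alpha/Nb_\alpha)$ is finitely satisfiable in $N$. The statement "$\varphi(x,b_\alpha)$ is $\varepsilon$-wide in $\psi(x,d)$" is an $L^+$-formula in $b_\alpha,d$. If it held for some $d\in N_\alpha$, it would hold for some $d\in N$, contrary to thinness. Hence $\varphi(x,b_\alpha)$ is thin over $N_\alpha$.

The $b_\alpha$ are $N$-independent realisations of $\mathrm{tp}(b/N)$. Extend $\varphi(x,b)$ to a complete type $p(x,b)$ over $Nb$ that does not fork over $N$. By (S3), induction and compactness, $\bigcup_\alpha p(x,b_\alpha)$ is consistent. Any completion of it over $\bigcup N_\alpha$ violates (LC$_{\omega_1}$). This proves (a) and (b).

**Part (c).** For a thinning sequence, the dimensions $\delta(X_0\cap\dots\cap X_n)$ strictly decrease. So (A) implies (WA).

Suppose $p$ and $(N_\alpha)$ violate (LC$_{\omega_1}$). Choose $\omega_1$ members of $p$ in succession, each thin over an $N_\alpha$ containing the parameters of the earlier ones. Infinitely many are instances of the same formula, and these give a thinning sequence. So (WA) implies (LC$_{\omega_1}$).

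Under (SA), a type $p$ over $\bigcup_{n<\omega}N_n$ has a member $D$ of least dimension. This set is defined over some $N_n$, and every member of $p$ is wide in it. So (LC$_\omega$) holds.

Finally, let $\varphi$ be stable, and suppose $X_i=\varphi(x,b_i)$ is thinning with $(b_i)$ indiscernible. Take $n$ from (S5). Each point of $D=X_0\cap\dots\cap X_{n-1}$ lies outside fewer than $n$ of the $X_i$, so $D\subseteq X_n\cup\dots\cup X_{2n-1}$. One of these $n$ sets is wide in $D$, a contradiction. ∎

## 4. Proof of Theorem 2

Assume (LC$_{\omega_1}$) and fix $\varphi(x,y)$. A set $S$ of parameters has the *$(p,q)$-property* if, among any $p$ members of $S$ (repetitions allowed), there are $q$ whose instances of $\varphi$ have a common point.

**Proposition 9.** *There is $q$ with the following properties.*

(i) *If $(b_i)_{i<\omega}$ is indiscernible and any $q$ of the $\varphi(x,b_i)$ have a common point, then they all do.*

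(ii) *For each $p\ge q$ there are $m,\varepsilon$ such that the following holds in $\mathfrak M$ and in almost every $M_i$. For every $S$ with the $(p,q)$-property, there is a family of at most $m$ definable sets such that each $\varphi(x,b)$, $b\in S$, is $\varepsilon$-wide in one of them.*

*Proof.* A *certificate* is an $L^*$-formula $w(y_0,\dots,y_k)$ of the form
$$\text{“}\varphi(x,y_k)\text{ is $\varepsilon$-wide in }\psi(x,t(y_0,\dots,y_{k-1}))\text{”},$$
where $\psi$ is an $L$-formula and $t$ is a tuple of $L^*$-terms. Let $(b_i)_{i<\omega}$ be $L^*$-indiscernible. We claim that $\{\varphi(x,b_i)\}_i$ is consistent if and only if an initial segment satisfies a certificate.

If $w(b_0,\dots,b_k)$ holds, then all the $\varphi(x,b_j)$ with $j\ge k$ are $\varepsilon$-wide in the same set. Lemma 6 and indiscernibility give consistency.

Conversely, assume consistency. Extend the sequence to length $\omega+\omega$ and take $N$ from Lemma 8. By (S2), $\varphi(x,b_\omega)$ does not fork over $N$. By (F), it is $\varepsilon$-wide in some $\psi(x,t(b_0,\dots,b_{k-1}))$. By indiscernibility we may replace $b_\omega$ by $b_k$. This proves the claim.

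By compactness, there are $q$ and certificates $w_1,\dots,w_l$ such that every $L^*$-indiscernible sequence with $q$-wise consistent instances satisfies some $w_j$. Every $L$-indiscernible sequence has the same $L$-type as an $L^*$-indiscernible one, so the claim gives (i).

For (ii), call a sequence *uncertified* if no increasing subtuple satisfies any $w_j$. Consider uncertified sequences in which any $p$ terms include $q$ with jointly consistent instances. Their lengths are less than some finite $R$. Otherwise compactness and Ramsey's theorem would give an infinite $L^*$-indiscernible such sequence, contrary to the choice of the $w_j$. The bound $R$ is expressed by an $L^*$-sentence, so it also holds in almost every $M_i$.

Given $S$, choose an uncertified sequence from $S$ of greatest length. Appending any $b\in S$ creates a certified subtuple ending in $b$. Thus $\varphi(x,b)$ is $\varepsilon$-wide in one of at most $l2^R$ sets determined by the chosen sequence, where $\varepsilon$ is the least constant occurring in the $w_j$. ∎

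**Proof of (a).** By (i), every dividing instance of $\varphi$ is $q$-dividing. By simplicity, $q$-dividing chains of instances of $\varphi$ have bounded finite length.

**Proof of (b).** Suppose $X=\varphi(x,b)$ does not fork over $C$. The set of $C$-conjugates of $b$ has the $(p,q)$-property for some $p$, since otherwise compactness would make $X$ divide over $C$. Apply (ii). The converse follows from Lemma 7(a), as forking equals dividing.

**Proof of (c).** By a *tree in $X$* we mean a finite tree with all branches of equal length and with non-root nodes labelled by instances of $\varphi$, such that:

- the labels of the children of each node are $q$-inconsistent;
- the labels along each branch have a common point in $X$.

Since $\varphi$ does not have the tree property, compactness gives $h\ge q$ such that there is no $h$-branching tree of height $h$ in the whole space. This is a first-order statement. Work in an $M_i$ satisfying it and satisfying (ii) with $p=h$.

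For nonempty $X$, let $r(X)\in\{0,\dots,h-1\}$ be the greatest height of an $h$-branching tree in $X$. Put
$$S_X=\{b:\ X\cap\varphi(M_i,b)\ne\emptyset\ \text{ and }\ r(X\cap\varphi(M_i,b))=r(X)\}.$$
This set has the $(h,q)$-property. Otherwise we could join $h$ trees of height $r(X)$ to obtain a taller tree in $X$.

Let $\beta=\max_a\nu\{b:\varphi(a,b)\}$. For nonempty $D$, the $\nu$-mean of $|\varphi(M_i,b)\cap D|/|D|$ is at most $\beta$. Markov's inequality and (ii) therefore give $\nu(S_X)\le m\beta/\varepsilon$.

Sample $b_1,\dots,b_h$ independently from $\nu$, and let $P_j=\bigcap_{1\le l\le j}\varphi(M_i,b_l)$. If $P_h\ne\emptyset$, the $h+1$ numbers $r(P_0)\ge\dots\ge r(P_h)$ cannot all be distinct. So $b_j\in S_{P_{j-1}}$ for some $j$. Conditioning on the earlier samples, each of these $h$ events has probability at most $m\beta/\varepsilon$. This proves the inequality with $K=hm/\varepsilon$.

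Finally, take $\nu$ uniform on a list of $n\geq h$ parameters. If a proportion $\alpha$ of the $h$-element sublists are consistent, the left side of the inequality is at least $\alpha$. So at least $\alpha n/K$ of the instances have a common point. By Łoś's theorem this holds in $M$ for each $n$, which is the fractional Helly property. ∎

## 5. Proof of Theorem 3

Reversing an $L^+$-coheir sequence by compactness gives a sequence $(b_n)_{n<\omega}$ with $b_0=b$ that is $L^+$-indiscernible over $N$ and has each $\mathrm{tp}_{L^+}(b_{<n}/Nb_n)$ finitely satisfiable in $N$. Put $X_n=\varphi(x,b_n)$.

Suppose $\varphi(x,b)$ does not divide over $N$. Then $(X_n)$ is consistent. By (WA$_\varphi$), some $X_n$ is $\varepsilon$-wide in some $X_I$ with $I\subseteq\{0,\dots,n-1\}$. Finite satisfiability lets us replace the $b_i$, $i\in I$, by tuples from $N$. Thus $\varphi(x,b_n)$, and hence $\varphi(x,b)$, is wide in a conjunction of instances over $N$.

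Conversely, suppose $\varphi(x,b)$ is wide in an $N$-definable set but divides over $N$. By Lemma 6 and indiscernibility, $(X_n)$ is consistent. The type $\mathrm{tp}(b_{<n}/Nb_n)$ does not divide over $N$. So an $N$-indiscernible sequence starting with $b_n$ and witnessing that $X_n$ divides can be moved over $Nb_n$ to become indiscernible over $Nb_{<n}$. Hence $(X_n)$ is a dividing chain. Lemma 7(b) turns it into a thinning sequence, a contradiction. ∎

## 6. Proof of Theorem 4

### Necessity of (WA)

Suppose $T$ is simple, $(*)$ holds, and (WA) fails. By Lemma 8 there is a thinning sequence $X_i=\varphi(x,b_i)$ such that $(b_i)$ is an $L^*$-indiscernible Morley sequence over a counting model $N$.

The complete types over $Nb_0$ that contain $X_0$ and do not fork over $N$ form a compact set, which is nonempty by (S2). By $(*)$, each contains an $N$-definable set in which $X_0$ is wide. Choose finitely many such sets covering these types, and let $D$ be their union. Then $X_0$ is wide in $D$, because it is wide in the largest of the chosen sets. Also $X_0\setminus D$ forks over $N$.

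By (S2), $X_0\cap\dots\cap X_{k-1}\subseteq D$ for some $k$. By Lemma 6 and indiscernibility, $X_0\cap\dots\cap X_k$ is wide in $D$. So $X_k$ is wide in $X_0\cap\dots\cap X_{k-1}$, a contradiction.

### Sufficiency of (WA)

For the rest of this section and the next, assume (WA) and (DC). Then $T$ is simple, so it does not have the strict order property. Hence the definable total preorder comparing the dimensions of instances of $\varphi$ has finitely many classes, as in [GMS, 2.2.7]. It follows that
$$\{b:\delta(\varphi(x,b))=\gamma\}\ \text{ is $\emptyset$-definable for every }\varphi\text{ and }\gamma.\tag{1}$$
In particular, automorphisms preserve dimension.

**Lemma 10.** *Let $(b_i)$ be an infinite indiscernible sequence with the sets $X_i=\varphi(x,b_i)$ jointly consistent. There are $k\ge1$ and $\gamma$ such that $\delta(X_I)=\gamma$ for all finite $I$ with $|I|\ge k$.*

*Proof.* By (1), $\delta(X_I)$ depends only on $|I|$, and we may replace the sequence by an $L^+$-indiscernible one of the same $L$-type. By (WA) and indiscernibility, there are $k,\varepsilon$ such that all $X_j$ with $j\ge k$ are $\varepsilon$-wide in $D=\bigcap_{i<k}X_i$. By Lemma 6, for every $l$ some $I$ of size $k+l$ has $\delta(X_I)=\delta(D)$. Increase $k$ to $1$ if necessary. ∎

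Under (A), the next lemma corresponds to [GMS, 3.2.5(i)]. We prove it by double counting.

**Lemma 11.** *If $a\downarrow_C d$ and $\eta(a,d)$ holds, then some $D\in\mathrm{tp}(a/C)$ has $\delta(D)\le\delta(\eta(x,d))$.*

*Proof.* Let $\gamma=\delta(\eta(x,d))$, and let $Q$ be the $\emptyset$-definable set $\{v:\delta(\eta(x,v))=\gamma\}$. Write $R_{a'}=\{v\in Q:\eta(a',v)\}$. By symmetry, $R_a$ does not fork over $C$.

Theorem 2(b) gives $\varepsilon$ and $Q_1,\dots,Q_m$ such that $R_{a'}$ is $\varepsilon$-wide in some $Q_j$ whenever $a'\equiv_C a$. This is an $L^+$-definable condition on $a'$. By compactness it holds on some $D\in\mathrm{tp}(a/C)$.

The following count is valid in finite structures, so its conclusion transfers to $\mathfrak M$. Let $s=\max_{v\in Q}|\eta(\mathfrak M,v)|$. There are at most $s|Q_j|$ pairs $(a',v)$ with $v\in R_{a'}\cap Q_j$. So at most $s/\varepsilon$ points $a'$ have $R_{a'}$ $\varepsilon$-wide in $Q_j$. Thus $|D|\le ms/\varepsilon$, and $\delta(D)\le\gamma$. ∎

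We now prove $(*)$. If $X$ is wide in a $C$-definable set $D$, then so is every $C$-conjugate of $X$, by (1). By Lemma 7(a), $X$ does not fork over $C$. This gives the implication from right to left.

Suppose $a\downarrow_C B$, and let $X=\varphi(x,b)\in\mathrm{tp}(a/BC)$. Take a Morley sequence $(b_i)$ over $Ca$ with $b_0=b$. Then $a,b_0,b_1,\dots$ is $C$-independent, and $a$ satisfies every $\varphi(x,b_i)$.

Take $k,\gamma$ from Lemma 10. Let $d_0,d_1$ be the first two blocks of $k$ terms, and let $Y_0,Y_1$ be the corresponding conjunctions of instances. Then $a\in Y_0\subseteq X$ and
$$\delta(Y_0)=\delta(Y_1)=\delta(Y_0\cap Y_1)=\gamma.$$

The dimension of a finite union is the maximum of the dimensions. So by compactness some $a'\in Y_0\cap Y_1$ lies in no $Cd_0d_1$-definable set of dimension less than $\gamma$. Every member of $\mathrm{tp}(a'/Cd_0d_1)$ is then wide in $Y_1$. The implication already proved gives $a'\downarrow_{Cd_1}d_0$. Since $d_1\downarrow_C d_0$, we get $a'\downarrow_C d_0$.

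Apply Lemma 11 to both $a$ and $a'$ with the set $Y_0$, and take the union of the two resulting sets. This gives a $C$-definable $D$ containing $a$ and $a'$ with $\delta(D)\le\gamma$. Since $a'\in Y_0\cap D$, we have $\delta(Y_0\cap D)\ge\gamma$. Hence $X$ is wide in $D$, and $D\in\mathrm{tp}(a/C)$. ∎

## 7. Proof of Theorem 5

The next lemma adapts Hrushovski's stability argument ([H, §2]; see also [GMS, 5.1.3]). Here the sets need not lie in a common set of their own dimension.

**Lemma 12.** *Let $Y_u=\eta(\mathfrak M,u)$, and let $\gamma$ be the dimension of a nonempty set. Then the relation*
$$\theta(u,v):\quad\delta(Y_u)=\delta(Y_v)=\delta(Y_u\cap Y_v)=\gamma$$
*is defined by a stable $L$-formula.*

*Proof.* Definability follows from (1). If $\theta$ is unstable, there is an $L^+$-indiscernible sequence $(u_i,v_i)_{i\le\omega}$ with $\theta(u_i,v_j)$ true for $i<j$ and false for $i>j$. All the sets $Y_{u_i},Y_{v_i}$ have dimension $\gamma$.

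The sets $Y_{v_j}$, $j>0$, are $\varepsilon$-wide in $Y_{u_0}$ for a single $\varepsilon$. By Lemma 6 and indiscernibility,
$$\delta(Y_{u_i}\cap Y_{v_j}\cap Y_{v_l})=\gamma\qquad(i<j<l\le\omega).$$
So the sets $W_i=Y_{u_{2i}}\cap Y_{v_{2i+1}}$, $i<\omega$, are wide in $Y_{v_\omega}$, again with a single constant. By Lemma 6, $\delta(W_i\cap W_j)=\gamma$ for some $i<j$. But $W_i\cap W_j\subseteq Y_{u_{2j}}\cap Y_{v_{2i+1}}$. Hence $\theta(u_{2j},v_{2i+1})$ holds, although $2j>2i+1$. ∎

### Hyperimaginaries

We obtain imaginaries as canonical parameters of stable definitions, a strategy familiar from [PP, BPW, KP]. Fix a hyperimaginary $c$. Let $A$ be the set of imaginaries with finite orbit under $\mathrm{Aut}(\mathfrak M/c)$. It is small and algebraically closed.

**Claim.** *If $\varphi(x,b)$ does not fork over $c$, then it does not fork over $A$.*

*Proof.* Put $E=\mathrm{bdd}(c)$. Take a Morley sequence $(b_i)_{i<\omega+\omega}$ over $E$ with $b_0=b$. Its instances of $\varphi$ are jointly consistent. Take $k,\gamma$ from Lemma 10.

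Group each half of the sequence into consecutive blocks of length $k$. This gives sequences $I=(d_j)_{j<\omega}$ and $J$ such that the concatenation $IJ$ is indiscernible and $J\downarrow_E I$. For a $k$-tuple $u$ of parameters, let $Y_u$ be the conjunction of the corresponding instances of $\varphi$. Let $\theta$ be as in Lemma 12. Then $\theta(d_i,d_j)$ holds for all $i,j$.

For an indiscernible sequence $I'=(d'_j)_{j<\omega}$, put
$$Z(I')=\{v:\theta(d'_j,v)\text{ holds for all but finitely many }j\}.$$
Take $n$ from (S5). Then $v\in Z(I')$ exactly when $\theta(d'_j,v)$ holds for at least $n$ of the indices $j<2n-1$. So $Z(I')$ is definable. Also by (S5), $Z(I')=Z(J')$ whenever $I'J'$ is indiscernible.

We show that $Z(I)=Z(I')$ whenever $I'\equiv_E I$. First suppose $I\downarrow_E I'$. Choose $J'$ with $I'J'\equiv_E IJ$. By (S3), there is $J''$ with $J''\equiv_{EI}J$ and $J''\equiv_{EI'}J'$. Both $IJ''$ and $I'J''$ are indiscernible, so $Z(I)=Z(J'')=Z(I')$. In general, compare $I$ and $I'$ with a third copy independent from both over $E$.

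The canonical parameter $e$ of $Z(I)$ is therefore fixed by $\mathrm{Aut}(\mathfrak M/E)$. Its orbit over $c$ is bounded, hence finite, so $e\in A$.

Since $d_0\in Z(I)$, every $A$-conjugate $v$ of $d_0$ lies in $Z(I)$. For each such $v$, the set $Y_v$ is wide in one of $Y_{d_0},\dots,Y_{d_{n-1}}$. By Lemma 7(a), $Y_{d_0}$ does not divide over $A$. As $Y_{d_0}\subseteq\varphi(\mathfrak M,b)$, the claim follows. ∎

Let $a$ enumerate a small model containing a representative of $c$. Choose $a'\equiv_c a$ with $a\downarrow_c a'$. Both $c$ and $A$ lie in the definable closure of each of $a$ and $a'$. In particular, every formula over $Aa'$ is equivalent to one over $a'$. The claim now gives $a\downarrow_A a'$. Hence $c\downarrow_A c$, that is, $c\in\mathrm{bdd}(A)$. By Theorem 2(a) and (S4), every automorphism fixing $A$ pointwise fixes $c$.

The last step is standard [LP]. Let $A_0$ be the set of imaginaries fixed by $\mathrm{Aut}(\mathfrak M/c)$, and let $\sigma$ fix $A_0$ pointwise. The orbit over $c$ of a finite tuple from $A$ has its code in $A_0$, so $\sigma$ preserves that orbit. By compactness, some $\tau\in\mathrm{Aut}(\mathfrak M/c)$ agrees with $\sigma$ on $A$. Then $\tau^{-1}\sigma$ fixes $c$, so $\sigma$ fixes $c$. Thus $c$ is interdefinable with $A_0$. This proves (a).

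### Groups

Assume (A). Let $H$ be a type-definable subgroup of a definable group $G$, and let $U\supseteq H$ be definable. It suffices to find a definable subgroup between $H$ and $U$.

By compactness, choose a definable $X$ with $H\subseteq X\subseteq G$ and $(XX^{-1})^2\subseteq U$. By (A), there is a finite intersection $Y\subseteq X$ of translates $hX$, $h\in H$, whose dimension is not lowered by intersecting with finitely many more. Put
$$S=\{g\in G:\delta(gY\cap Y)=\delta(Y)\}.$$
Then $S$ is definable and $H\subseteq S\subseteq YY^{-1}$. Translations preserve cardinality, so Lemma 12, applied to the sets $uY$, shows that the formula $u\in vS$ is stable.

We finish with the usual stabiliser argument. Consider the Stone space of the Boolean algebra of subsets of $G$ generated by the left translates of $S$. By local stability [P, Chapter 1], it has finite Cantor–Bendixson rank and its points are definable types. The points consistent with $H$ form a nonempty closed $H$-invariant set. Those of greatest rank in this set form a nonempty finite $H$-invariant set $P$.

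The setwise stabiliser $G_0$ of $P$ is therefore a definable subgroup containing $H$. Every point of $P$ contains $S$. For $g\in G_0$ and $p\in P$, the point $gp$ contains both $S$ and $gS$. Hence $g\in SS^{-1}\subseteq U$. This proves (b). ∎

## 8. Limits of the results

**(F) cannot be omitted from Theorem 1.** Choose graphs on $n$ vertices with maximum degree $o(n)$ whose ultraproduct has the theory of the random graph. Random graphs with edge probability $1/\log n$ have these properties almost surely.

Write $R$ for adjacency. For every nonempty definable $D$ and every $\varepsilon$, double counting shows that only an infinitesimal proportion of vertices $b$ have $R(x,b)$ $\varepsilon$-wide in $D$. By saturation, over any counting model some $R(x,b)$ is thin. But this formula does not fork, and the theory is supersimple. So Theorem 1(b) does not solve Problem 4.1.2 for arbitrary ultraproducts.

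**The test sets in Theorem 3 cannot be confined to one $\varphi$-type**, as the wording suggested in Question 3.2.8 would require. Take Paley graphs on $r$ vertices together with $r^2$ isolated vertices. These form an asymptotic class, so (SA) and (DC) hold [GMS, 4.2.1].

Let $a,b$ be adjacent, with $a$ having no neighbour in $N$. Every Boolean combination of instances of $R$ over $N$ that holds of $a$ contains all the isolated vertices. It therefore has larger dimension than $R(x,b)$, although $R(x,b)$ does not fork over $N$.

I do not know whether (DC) can be removed from Theorem 5.
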